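\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\io}{\int_\Om}
\allowdisplaybreaks

\begin{document}
\title{\bf Low Mach Number Limit of Non-isentropic Ideal MHD\\ with a Perfectly Conducting Boundary:\\ Full Lifespan and No Entropy Decay}
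\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-isentropic ideal magnetohydrodynamics (MHD) with {\it general initial data} in the three-dimensional half-space bounded by a perfectly conducting wall. Ju, Wang and Zhang proved that the low Mach number limit holds for a short time and locally in space when the entropy decays at a prescribed pointwise rate. We remove the decay hypothesis, obtain convergence in global spatial norms, and show that the uniform estimates hold on $[0,T]$ exactly when $T$ is less than the lifespan of the incompressible limit. Trapped acoustic modes are excluded by adapting the Koch--Tataru Carleman inequality to a Robin condition on an infinite wall. The pressure is then shown to vanish in $L^4$, and this is combined with an anisotropic energy inequality that is linear in the top-order norm. The results also hold in $\R^3$, and they include the non-isentropic Euler equations.
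\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Om=\R^3_+=\{x_3>0\}$ and $\Sigma=\p\Om$. We also allow $\Om=\R^3$, in which case all boundary conditions are dropped. If the pressure is written as $p=1+\eps q$, where $\eps\in(0,1]$ is the Mach number, the compressible ideal MHD system reads
\begin{equation}\label{MHD}
\begin{cases}
aD_tq+\eps^{-1}\nab\cdot u=0&\text{in }\Om,\\
\rho D_tu+\eps^{-1}\nab q=(\nab\times B)\times B&\text{in }\Om,\\
D_tB=B\cdot\nab u-B\,\nab\cdot u,\quad\nab\cdot B=0&\text{in }\Om,\\
D_tS=0&\text{in }\Om,\\
u_3=B_3=0&\text{on }\Sigma.
\end{cases}
\end{equation}
Here $u$, $B$, $S$ are the velocity, magnetic field and entropy, and $D_t=\p_t+u\cdot\nab$. The density $\rho(p,S)>0$ is a smooth function on $(0,\infty)\times\R$ with $a:=\rho^{-1}\p_p\rho>0$. We put $r(S):=\rho(1,S)$. The expected limit as $\eps\to0$ is
\begin{equation}\label{IMHD}
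\begin{cases}
r(S^0)(\p_tu^0+u^0\cdot\nab u^0)-B^0\cdot\nab B^0+\nab\Pi=0,\\
\p_tB^0+u^0\cdot\nab B^0-B^0\cdot\nab u^0=0,\\
\p_tS^0+u^0\cdot\nab S^0=0,\qquad u^0(t),\,B^0(t)\in\HH,
\end{cases}
\end{equation}
where $\HH\subset L^2(\Om)$ is the space of divergence-free fields with zero normal trace. Its orthogonal complement $\HH^\perp$ consists of the gradients in $L^2$, and $\nab\Pi(t)\in\HH^\perp$. We write $\PP_S$ for the projection onto $\HH$ that is orthogonal in $L^2(r(S)\,dx)$.

\subsection{An overview of previous results}

For well-prepared data the first time derivatives are bounded, and the limit follows from uniform estimates; see Klainerman--Majda \cite{KM} and Schochet \cite{Sch}. General (ill-prepared) data carry acoustic waves of size one and speed $\eps^{-1}$. In isentropic flow these waves obey, to leading order, an equation with constant coefficients. Its dispersion gives strong convergence \cite{Uk,Is,Ig} and can be used to reach the lifespan of the limit; see for instance \cite{DH,FKM}.

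In non-isentropic flow the acoustic operator depends on the unknown $S(t,x)$. M\'etivier--Schochet \cite{MS} treated the Euler equations in the whole space by microlocal defect measures, and Alazard \cite{Al} added boundaries. To rule out eigenvalues of the acoustic operator, they assume that for some $\gamma>0$
\begin{equation}\label{decay}
|S_0(x)|\le C|x|^{-1-\gamma},\qquad|\nab S_0(x)|\le C|x|^{-2-\gamma}.
\end{equation}
Their convergence is local in space and holds on a short time interval. Jiang--Ju--Li \cite{JJL} followed this scheme for MHD without boundary.

A perfectly conducting wall causes a loss of normal derivatives \cite{OS}. The local theory of Yanagisawa--Matsumura \cite{YM} and Secchi \cite{Se95,Se96} is therefore set in the anisotropic spaces of Chen \cite{Ch}. In that setting the limit was justified by Wang--Zhang \cite{WZ} for well-prepared data and by Secchi \cite{Se24} for isentropic flow. The work closest to ours is that of Ju, Wang and Zhang \cite{JWZ}, who treat \eqref{MHD} with general data. Table 1 compares their result with ours.

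\begin{center}
\begin{tabular}{|l|c|c|}
\hline &Ju--Wang--Zhang \cite{JWZ}&This paper\\
\hline Entropy at infinity&pointwise decay \eqref{decay}&no extra condition\\
\hline Time interval&short&every $[0,T]$ with $T<T^*$\\
\hline Slow variables&converge locally in space&converge in $C_tH^{4-\delta}(\Om)$\\
\hline Acoustic variables&vanish in $L^2_tH^{4-\delta}_{\rm loc}$&also vanish in $L^\nu_tW^{3,4}(\Om)$, $\nu<\infty$\\
\hline
\end{tabular}

\smallskip Table 1: Non-isentropic MHD with general data; $T^*$ is the lifespan of \eqref{IMHD}.
\end{center}

To our knowledge, neither the removal of \eqref{decay} nor the extension up to $T^*$ was previously known, even for $B=0$ and $\Om=\R^3$.

\subsection{Anisotropic norms}

Set
\[
\TT=\eps D_t,\qquad b=B/\rho,\qquad X=b\cdot\nab,\qquad\sigma=XS,\qquad U=(q,u,B,S,\sigma).
\]
For an integer $m\ge4$ define
\begin{equation}\label{norm}
N_m(t)=\sum_{k+2s\le2m}\|\TT^kU(t)\|_{H^s(\Om)}.
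\end{equation}
The quantity $N_4^2$ is equivalent to the energy introduced in \cite{JWZ}.

We call the data $(q_0,u_0,B_0,S_0)$ {\it smooth and compatible} if they lie in $H^\infty(\Om)$, if $\inf(1+\eps q_0)>0$ and $B_0\in\HH$, and if the derivatives $\p_t^ku_3|_{t=0}$ computed from \eqref{MHD} vanish on $\Sigma$ for all $k\ge0$. Such data generate a unique maximal solution in $C^\infty([0,T_\eps);H^\infty)$; see Lemma \ref{local}. Data and solutions depend on $\eps$, which we omit from the notation.

\subsection{Main results}

In both theorems we assume that
\begin{equation}\label{data}
(u_0,B_0,S_0)\to(u_0^0,B_0^0,S_0^0)\quad\text{in }L^2(\Om)\text{ as }\eps\to0,
\end{equation}
and we give \eqref{IMHD} the initial value $(\PP_{S_0^0}u_0^0,B_0^0,S_0^0)$.

\begin{thm}[\textbf{Uniform estimates on the full lifespan}]\label{thm1}
Let the data be smooth and compatible, and assume \eqref{data} and $N_4(0)\le M$ with $M$ independent of $\eps$. Let $T^*$ be the supremum of the times $T$ for which \eqref{IMHD} has a solution in $C([0,T];H^4(\Om))$. Then $T^*>0$, and for each $T>0$ the following are equivalent:
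\begin{enumerate}
\item[(i)] $T<T^*$;
\item[(ii)] $T_\eps>T$ for all small $\eps$, and $\limsup_{\eps\to0}\sup_{[0,T]}N_4<\infty$.
\end{enumerate}
In particular $\liminf_{\eps\to0}T_\eps\ge T^*$. The bound in (ii) depends only on $M$, $T$, the equation of state and $\sup_{[0,T]}\|(u^0,B^0,S^0)\|_{H^4}$. If $N_m(0)$ is uniformly bounded for some $m\ge5$, then (ii) also holds for $N_m$.
\end{thm}

\begin{thm}[\textbf{The low Mach number limit without entropy decay}]\label{thm2}
Let $m\ge3$ be an integer. Let $(q,u,B,S)$ be solutions of \eqref{MHD} that are bounded in $L^\infty(0,T;H^m(\Om))$ uniformly in $\eps$ and satisfy \eqref{data}. Then \eqref{IMHD} has a unique solution in $C([0,T];H^m(\Om))$, and for all $\delta>0$ and $1\le\nu<\infty$,
\begin{align}
(\PP_Su,B,S)&\to(u^0,B^0,S^0)&&\text{in }C([0,T];H^{m-\delta}(\Om)),\label{conv1}\\
(q,u-\PP_Su)&\to0&&\text{in }L^\nu(0,T;W^{m-1,4}(\Om)).\label{conv2}
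\end{align}
Consequently $(q,u,B,S)\to(0,u^0,B^0,S^0)$ weakly-$*$ in $L^\infty(0,T;H^m)$, and strongly in $L^\nu(0,T;W^{m-2,\infty}(\Om))$ and in $L^\nu(0,T;H^{m-\delta}_{\rm loc})$.
\end{thm}

\begin{rmk}[Scope]
Theorem \ref{thm2} applies on every interval supplied by Theorem \ref{thm1}. It also applies to the solutions of finite regularity in \cite[Theorem 1.1]{JWZ}, and so it gives the convergence in \cite[Theorem 1.2]{JWZ} without \eqref{decay}. The smoothness required in Theorem \ref{thm1} is qualitative: no norm of the data beyond $N_4(0)$ has to be uniformly bounded.
\end{rmk}

\begin{rmk}[Examples]
Take any $S_0\in H^\infty(\Om)$ and any $q_0,u_0,B_0\in C_c^\infty(\Om)$ with $\nab\cdot B_0=0$. These data satisfy the hypotheses of Theorem \ref{thm1} for small $\eps$. One may choose $S_0=\sum_kk^{-1}\phi(x-2^ke_1)$ with $\phi\in C_c^\infty(\R^3)$, which decays at no algebraic rate. If $B_0=0$ and $r(S_0)u_0$ is a gradient, the limit is at rest. Hence $T_\eps\to\infty$, however large the acoustic data and the entropy variations are.
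\end{rmk}

\begin{rmk}[What is not claimed]
We obtain no rate of convergence, and we do not treat bounded domains. The removal of \eqref{decay} uses that the dimension is three; see Section \ref{s21}.
\end{rmk}

\subsection{Organization of the paper}

Section \ref{s2} explains the ideas and their origins. Section \ref{s3} proves the energy inequality. Section \ref{s4}, which does not use that inequality, proves Theorem \ref{thm2}. The two are combined in Section \ref{s5} to prove Theorem \ref{thm1}. The appendix contains the local theory for fixed $\eps$.

\subsection*{List of Notations}
\begin{itemize}
\item $\|\cdot\|_s$ is the norm of $H^s(\Om)$. Lebesgue norms are written out. Repeated indices are summed.
\item $C(\cdot)$ denotes a continuous nondecreasing function independent of $\eps$.
\item $J=\nab\times B$ is the current, $Q=q+\frac\eps2|B|^2$ is the total pressure, and $r=r(S)$.
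\end{itemize}

\section{Difficulties and strategies}\label{s2}

\subsection{Trapped acoustic modes}\label{s21}

The Liouville substitution turns the eigenvalue problem for the acoustic operator into a Schr\"odinger equation. If $S\in H^3$, its potential lies in $L^2$. Koch and Tataru \cite{KT} proved that potentials in $L^{(d+1)/2}(\R^d)$ have no positive eigenvalues, and the exponent is sharp \cite{IJ}. It equals $2$ exactly when $d=3$. In $\R^3$, therefore, their theorem directly gives the spectral fact we need. A related use of their work for Maxwell's equations appears in \cite{CM}.

At a wall, the substitution changes the Neumann condition into a Robin condition. After reflection the potential contains a measure on $\Sigma$, and the Carleman space $W^{1/4,4}$ just fails to have a trace. We spread this measure over a layer whose thickness adapts to the Carleman weight, and we rescale the Carleman inequality to match. Gradient potentials are also discussed in \cite{KT}, but we use only the basic inequality of that paper.

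\subsection{Decay of the pressure in the whole domain}

Local decay cannot prolong the solution, since a singularity might form far away. On time intervals of length $O(\eps)$ the entropy is almost frozen. On bounded sets we can thus use Wiener's theorem, as in the RAGE method for singular limits with a fixed operator \cite{FGN}. Near infinity the coefficients are almost constant, and we use the Strichartz estimate. Together these give $q\to0$ in $L^4((0,T)\times\Om)$.

\subsection{An energy inequality that is linear at top order}

The $L^2$-based norms of the acoustic waves need not become small. A nonlinear inequality for $N_4$, such as the one in \cite{JWZ}, therefore gives only a short time. We prove a linear inequality whose coefficient depends on lower-order $L^4$ norms, and to those norms the acoustic waves contribute nothing in the limit.

Several structural ideas are taken from earlier work. The vorticity $\nab\times(ru)$ comes from \cite{MS}, and the symmetrization of the current equation from \cite{WZ}. The use of $\eps D_t$, the transported quantity $\sigma$, and the modified Alinhac unknowns \cite{Ali} for $u$ and $Q$ come from \cite{JWZ}. We add a correction of the magnetic unknown, which makes every remaining error a product that can be estimated directly.

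\section{Uniform energy estimates}\label{s3}

In this section $m\ge4$ is fixed, the solution is smooth, and
\begin{equation}\label{small}
\eps\|(q,B)\|_{L^\infty}\le\tfrac12.
\end{equation}
Constants may depend on $m$, on the equation of state and on a bound for the conserved norm $\|S\|_{L^\infty}$. Put $\Theta=\|(\eps q,\eps B,S)\|_{m-1}$ and
\begin{equation}\label{Lam}
\Lambda=\Theta+\sum_{k+2s\le6}\|\TT^kU\|_{W^{s,4}}\quad\text{if }m=4,\qquad\Lambda=N_{m-1}\quad\text{if }m\ge5.
\end{equation}
In both cases $\Theta+\|U\|_{W^{1,\infty}}\le C\Lambda$ and $\Lambda\le CN_m$.

\begin{prop}\label{energy}
There is a functional $\EE(t)\ge0$ such that
\[
\EE\le C(N_m),\qquad N_m\le C(\EE),\qquad N_m\le C(\Lambda)\EE,\qquad\ddt\EE^2\le C(\Lambda)\EE^2.
\]
\end{prop}

We shall use the following consequences of \eqref{MHD}:
\begin{gather}
\nab\cdot u=-a\TT q,\qquad\nab q=-\rho\TT u+\eps J\times B,\qquad\nab Q=-\rho\TT u+\eps\rho XB,\label{id1}\\
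D_t\rho=-\rho\nab\cdot u=\rho a\TT q,\qquad D_tB=\rho Xu+aB\TT q,\qquad D_tb=Xu.\label{id2}
\end{gather}
As observed in \cite{JWZ}, the last identity gives $[D_t,X]=0$, and hence $D_t\sigma=0$. Since $u$ and $B$ are tangent to $\Sigma$,
\begin{equation}\label{ibp}
\ddt\io\rho f=\io\rho D_tf,\qquad\io\rho Xf=0.
\end{equation}
Finally, $r/\rho=1+\eps\kappa$, where $\kappa$ is $q$ times a smooth function of $(\eps q,S)$. The momentum equation therefore becomes
\begin{equation}\label{mom}
D_t(ru)+\eps^{-1}\nab Q+\kappa\nab Q=rXB.
\end{equation}

\subsection{Counting derivatives}

A {\it factor} is a component of $\p^\alpha\TT^kU$. Its {\it weight} is $k+2|\alpha|$ and its {\it excess} is $(k+2|\alpha|-2)_+$. A {\it monomial} is a product of one or more factors and a smooth function of $(\eps,\eps q,U)$. Let $\MM^e$ be the class of finite sums of monomials whose factors have total excess at most $e$. Thus $\MM^0$ contains all products of $U$, $\TT U$, $\TT^2U$ and $\nab U$.

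In the commutator
\begin{equation}\label{c0}
[\p^\alpha,D_t]f=\sum_{0\ne\beta\le\alpha}\tbinom\alpha\beta\p^\beta u\cdot\nab\p^{\alpha-\beta}f
\end{equation}
with $f=\TT^kU$, each term has the same excess as $\p^\alpha f$. Hence
\begin{equation}\label{rules}
\MM^e\MM^{e'}\subset\MM^{e+e'},\qquad\TT\MM^e\subset\MM^{e+1},\qquad\p\MM^e\subset\MM^{e+2}.
\end{equation}
Let $\Ad$ be the class of sums of monomials in $\MM^{2m-1}$ that have no factor of weight greater than $2m$. Then $\MM^{2m-2}\subset\Ad$ and $\MM^0\Ad\subset\Ad$.

\begin{lem}\label{prod}
If $F\in\Ad$, then $\|F\|_0\le C(\Lambda)N_m$.
\end{lem}
\begin{proof}
Let $\ell=\max(6,2m-4)$. By Sobolev embedding, $\Lambda$ controls factors of weight at most $\ell$ in $L^4$, and those of weight at most $\ell-2$ in $L^\infty$. Likewise $N_m$ controls weights up to $2m$, $2m-2$, $2m-4$ in $L^2$, $L^4$, $L^\infty$ respectively.

In a given monomial, choose a factor $F_1$ of largest weight. Call any other factor {\it rough} if its weight exceeds $\ell-2$. A rough factor has excess at least $\ell-3\ge3$. Its weight is at most $m+1\le\ell$, because twice its excess is at most $2m-1$. There are at most two rough factors, because $4(\ell-3)>2m-1$.

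Put the rough factors in $L^4$ and the remaining factors other than $F_1$ in $L^\infty$. If there are $0$, $1$ or $2$ rough factors, then $F_1$ has weight at most $2m$, $2m-2$ or $2m-5$. We put it in $L^2$, $L^4$ or $L^\infty$ accordingly.
\end{proof}

\begin{lem}\label{comm}
Let $f$ be $Q$ or a component of $U$. Then $[\TT^n,\p_j]f\in\eps\MM^{n-1}$ for $n\ge1$. For $n=2m$,
\begin{equation}\label{ctop}
\eps^{-1}[\TT^n,\p_j]f+\p_j\TT^{n-1}u_l\,\p_lf+n\,\p_ju_l\,\p_l\TT^{n-1}f\in\Ad.
\end{equation}
\end{lem}
\begin{proof}
We have
\[
[\TT^n,\p_j]f=-\eps\sum_{i=0}^{n-1}\TT^{n-1-i}(\p_ju_l\,\p_l\TT^if),\qquad\p_l\TT^if\in\MM^i,
\]
so the first claim follows from \eqref{rules}. Now expand by Leibniz' rule. A factor of weight $n+1$ occurs only if all the derivatives fall on $f$, which happens once for each $i$, or all fall on $u$, which happens only for $i=0$. In those terms, moving $\TT$ past $\p$ costs an element of $\eps\MM^{n-2}$.
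\end{proof}

\subsection{Tangential energy estimates}

Suppose that $\dot u_3=0$ on $\Sigma$ and
\begin{equation}\label{lin}
\begin{cases}
aD_t\dot q+\eps^{-1}\nab\cdot\dot u=f_1,\\
\rho D_t\dot u+\eps^{-1}\nab(\dot q+\eps B\cdot\dot B)-\rho X\dot B=f_2,\\
D_t\dot B-\rho X\dot u+B\,\nab\cdot\dot u=f_3.
\end{cases}
\end{equation}
Multiply by $(\dot q,\dot u,\dot B)$. The terms with spatial derivatives add up to
\[
\eps^{-1}\nab\cdot\big((\dot q+\eps B\cdot\dot B)\dot u\big)-\rho X(\dot u\cdot\dot B),
\]
whose integral vanishes. Thus $e=\io(a\dot q^2+\rho|\dot u|^2+|\dot B|^2)$ satisfies
\begin{equation}\label{linest}
e'\le C(\Lambda)e+C\|(f_1,f_2,f_3)\|_0\,e^{1/2}.
\end{equation}

\begin{lem}\label{tan}
For each $0\le n\le2m$ there is a solution of \eqref{lin} with $\dot u_3|_\Sigma=0$, $f_i\in\Ad$, and
\[
(\dot q,\dot u,\dot B)-\TT^n(q,u,B)\in\eps\MM^{2m-3}.
\]
\end{lem}
\begin{proof}
In this proof $\equiv$ means equality modulo $\Ad$. Apply $\TT^n$ to the equations. For $i\ge1$,
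\[
\TT^ia\;\TT^{n-i}D_tq=\TT^{i-1}(D_ta)\,\TT^{n-i+1}q,\qquad D_ta=(\p_pa)\TT q.
\]
This involves only $\TT$-derivatives, of total order $n+1$ and individual order at most $n$, so it belongs to $\Ad$. By \eqref{id1} and \eqref{id2}, the same reasoning applies to $[\TT^n,\rho]D_tu$, to $[\TT^n,\rho]Xu=[\TT^n,\rho]D_tb$, and to $[\TT^n,B]\nab\cdot u$. In
\[
[\TT^n,\rho]XB=\eps\sum_{i\ge1}\tbinom ni\TT^{i-1}(D_t\rho)\,X\TT^{n-i}B,
\]
the terms with $i\ge2$ belong to $\Ad$. Therefore
\begin{align}
aD_t\TT^nq+\eps^{-1}\TT^n\nab\cdot u&\equiv0,\label{t1}\\
\rho D_t\TT^nu+\eps^{-1}\TT^n\nab Q-\rho X\TT^nB+n\eps\rho(\nab\cdot u)X\TT^{n-1}B&\equiv0,\label{t2}\\
D_t\TT^nB-\rho X\TT^nu+B\,\TT^n\nab\cdot u&\equiv0.\label{t3}
\end{align}
For $n<2m$ take $(\dot q,\dot u,\dot B)=\TT^n(q,u,B)$. The commutators of Lemma \ref{comm} divided by $\eps$, the last term in \eqref{t2}, and $\eps^{-1}\nab(\TT^nQ-\dot q-\eps B\cdot\dot B)$ all lie in $\MM^{2m-2}$. This gives the claim.

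For $n=2m$ take
\begin{align*}
\dot u&=\TT^nu-(n+1)\eps\,\TT^{n-1}u\cdot\nab u,\\
\dot B_j&=\TT^nB_j+n\eps\big(\p_ju_l\,\TT^{n-1}B_l-(\nab\cdot u)\TT^{n-1}B_j\big),\\
\dot Q&=\TT^nQ-\eps\,\TT^{n-1}u\cdot\nab Q,\qquad\dot q=\dot Q-\eps B\cdot\dot B.
\end{align*}
The differences from $\TT^n(q,u,B)$ lie in $\eps\MM^{n-3}$. For $\dot q$, note that the terms $\eps B\cdot\TT^nB$ cancel. Hence $D_t$ maps these differences into $\MM^{n-2}\subset\Ad$. On $\Sigma$ the field $\TT^{n-1}u$ is tangential and $u_3=0$, so $\dot u_3=0$.

Products of the form $\TT^{n-1}U\,\nab^2U$ belong to $\Ad$. Thus \eqref{ctop} yields
\[
\eps^{-1}\TT^n\nab\cdot u\equiv\eps^{-1}\nab\cdot\dot u,\qquad
\eps^{-1}\TT^n\p_jQ\equiv\eps^{-1}\p_j\dot Q-n\,\p_ju_l\,\p_l\TT^{n-1}Q.
\]
The first relation turns \eqref{t1} into the first equation of \eqref{lin}. By \eqref{id1}, $\p_l\TT^{n-1}Q\equiv\eps\rho X\TT^{n-1}B_l$. So the two extra terms in \eqref{t2} add up to $-\rho X(\dot B-\TT^nB)$ modulo $\Ad$, which gives the second equation. Finally, $\eps X\TT^{n-1}u=\TT^nb\in\Ad$, so $X\dot u\equiv X\TT^nu$. The third equation then follows from \eqref{t3}.
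\end{proof}

\subsection{Estimates of vorticity and current}

Let $\zeta=\nab\times(ru)$. The curl of \eqref{mom} gives $r^{-1}D_t\zeta-XJ\in\MM^0$. The curl of the induction equation in \eqref{id2} gives
\[
D_tJ-\rho X(\nab\times u)-a\nab\TT q\times B\in\MM^0.
\]
Here $\nab\times u=r^{-1}(\zeta-\nab r\times u)$, and $X\nab r=\nab(r'(S)\sigma)-\nab b_l\,\p_lr\in\MM^0$. Hence $X(\nab\times u)-r^{-1}X\zeta\in\MM^0$. Applying $\TT$ to the second identity of \eqref{id1} shows that $\nab\TT q-\eps^2D_tJ\times B\in\MM^0$. It follows that $Y=(\zeta,J)$ satisfies
\begin{equation}\label{curl}
\mathbf AD_tY-\mathbf KXY\in\MM^0,
\end{equation}
where
\[
\mathbf A=\begin{pmatrix}r^{-1}I&0\\0&\frac r\rho\big(I+\eps^2a(|B|^2I-B\otimes B)\big)\end{pmatrix},\qquad
\mathbf K=\begin{pmatrix}0&I\\I&0\end{pmatrix}.
\]
The matrix $\mathbf A$ is symmetric and uniformly positive. It is a function of $(\eps q,\eps B,S)$, so $D_t\mathbf A\in\MM^0$.

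Apply $\TT^k$ to \eqref{curl}. The commutator is a sum of terms $\TT^{i-1}(D_t\mathbf A)\TT^{k-i+1}Y\in\MM^k$. In particular $D_t\TT^kY\in\MM^{k+2}$. Next apply $\p^\alpha$. Use \eqref{c0}, its analogue for $X$, and the fact that $\p^\beta\mathbf A\in\MM^{2|\beta|-2}$ for $\beta\ne0$. We obtain
\[
(\mathbf AD_t-\mathbf KX)\p^\alpha\TT^kY\in\MM^{k+2|\alpha|}.
\]
If $k+2|\alpha|\le2m-2$, then \eqref{ibp} and Lemma \ref{prod} show that $e=\io\rho\,\mathbf A\p^\alpha\TT^kY\cdot\p^\alpha\TT^kY$ satisfies
\begin{equation}\label{each}
e'\le C(\Lambda)\big(e+N_me^{1/2}\big).
\end{equation}

\subsection{Reduction of normal derivatives}

Let $k+2s\le2m-2$. If $G\in\{a,\rho,r^{-1},\eps B,\nab\log r\}$, then $D_tG\in\MM^0$. Hence $[\TT^k,G]F\in\eps\MM^{k-1}$ for $F\in\MM^0$ and $k\ge1$. Together with Lemma \ref{comm} and \eqref{id1}, this gives
\begin{equation}\label{dc}
\begin{aligned}
\nab\cdot\TT^kB&=R_1,&\nab\times\TT^kB&=\TT^kJ+R_2,\\
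\nab\cdot\TT^ku&=-a\TT^{k+1}q+R_3,\quad&\nab\times\TT^ku&=r^{-1}\TT^k\zeta-\nab\log r\times\TT^ku+R_4,\\
\nab\TT^kq&=-\rho\TT^{k+1}u+\TT^kJ\times\eps B+R_5.
\end{aligned}
\end{equation}
The remainders vanish if $k=0$, and $\p^\alpha R_i\in\eps\MM^{2m-3}$ for $|\alpha|\le s$.

Let $\mathcal R$ be the finite list consisting of
\begin{itemize}
\item all these $\p^\alpha R_i$ and the differences in Lemma \ref{tan};
\item $\eps\p^\alpha(q,B)$ for $|\alpha|\le m-1$, and $\p^\alpha(S,\sigma)$ for $|\alpha|\le m$.
\end{itemize}
Every $R\in\mathcal R$ satisfies $D_tR\in\MM^{2m-2}$. For $S$ and $\sigma$ this follows from \eqref{c0}, and for the others from $D_t(\eps F)=\TT F$. Hence $e=\io\rho|R|^2$ also satisfies \eqref{each}.

\subsection{Closing the estimates}

\begin{proof}[Proof of Proposition \ref{energy}]
Define $\EE^2$ as the sum of the tangential energies from Lemma \ref{tan}, the energies of $\p^\alpha\TT^kY$ for $k+2|\alpha|\le2m-2$, and the energies of all $R\in\mathcal R$. Lemma \ref{prod}, \eqref{linest} and \eqref{each} give
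\begin{equation}\label{pre}
\EE\le C(N_m),\qquad\Theta\le C\EE,\qquad\ddt\EE^2\le C(\Lambda)(\EE^2+N_m\EE).
\end{equation}
Let $N^{(s)}$ be the part of $N_m$ with at most $s$ spatial derivatives. Then $N^{(0)}\le C\EE$. The functions $a,\rho,r^{-1},\eps B$ are multipliers on $H^s$ for $s\le m-1$, and $\nab\log r$ is one for $s\le m-2$. All these multiplier norms are at most $C(\Theta)$. The fields $\TT^ku$ and $\TT^kB$ are tangent to $\Sigma$. Hence \eqref{dc} and the div-curl estimate \eqref{hodge} give
\[
N^{(s+1)}\le C(\Theta)(\EE+N^{(s)}),\qquad0\le s\le m-2.
\]
Thus $N^{(m-1)}\le C(\Theta)\EE$, and in particular $\|u\|_{L^\infty}\le C(\Theta)\EE$.

In the last step $s=m-1$ and $k=0$. Here we use Moser's inequality
\[
\|\nab\log r\times u\|_{m-1}\le C(\Theta)\big(\|u\|_{m-1}+\|S\|_m\|u\|_{L^\infty}\big).
\]
We conclude that $N_m\le C(\Theta)(1+\|u\|_{L^\infty})\EE$. This implies both $N_m\le C(\EE)$ and $N_m\le C(\Lambda)\EE$. Inserting the latter into \eqref{pre} completes the proof.
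\end{proof}

\begin{cor}\label{cont}
For each $K$ the following hold when $\eps$ is small in terms of $K$.
\begin{enumerate}
\item[(a)] Suppose $N_4\le K$ on $[0,t_1)$, where $t_1\le T_\eps$ is finite. Then each $N_m$ is bounded on $[0,t_1)$ in terms of $K$, $t_1$, $N_m(0)$, and $t_1<T_\eps$.
\item[(b)] Suppose $N_4(t_0)\le K$. Then the solution exists and satisfies $N_4\le C(K)$ on $[t_0,t_0+T_0]$, where $T_0>0$ depends only on $K$.
\end{enumerate}
\end{cor}
\begin{proof}
A bound on $N_4$ implies \eqref{small} for small $\eps$. For $m\ge5$ we have $\Lambda=N_{m-1}$, so Gr\"onwall's inequality and induction on $m$ give the bounds in (a). Lemma \ref{local}, applied at a time close to $t_1$, then extends the solution beyond $t_1$. For (b), use $(\EE^2)'\le C(\EE)$ and $N_4\le C(\EE)$ with $m=4$, together with (a) and a continuity argument.
\end{proof}

\section{The limit to the incompressible system}\label{s4}

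\subsection{Absence of trapped acoustic modes}

\begin{prop}\label{spec}
Let $S_*\in H^3(\Om)$ be real, and put $r_*=r(S_*)$ and $a_*=a(1,S_*)$. Let $\lambda\in\R\setminus\{0\}$. If $f\in H^1(\Om)$ is a weak solution of
\begin{equation}\label{eig}
\nab\cdot(r_*^{-1}\nab f)+\lambda^2a_*f=0\ \text{ in }\Om,\qquad\p_3f=0\ \text{ on }\Sigma,
\end{equation}
then $f=0$.
\end{prop}

We first state the inequality of Koch and Tataru. For $\tau\ge1$ and $0<\delta\le1$, define $h$, $\varphi$ and $\mu$ by
\[
h(0)=0,\qquad h'(s)=\frac12+\Big(\tau e^{s/2}-\frac12\Big)\frac{\tau^2}{\tau^2+\delta e^s},\qquad\varphi(x)=h(\log|x|),\qquad\mu=1+|\nab\varphi|.
\]
Let $W^{s,\nu}$ be the Bessel potential space. The norm of $\ell^2W^{s,\nu}$ is the $\ell^2$ sum of the restriction norms on the annuli $\{2^{j-1}\le|x|\le2^{j+1}\}$, $j\ge1$.

\begin{thm}[Koch--Tataru {\cite[Proposition 4]{KT}}]\label{KT}
Let $y\in H^2(\R^3)$ have compact support in $\{|x|>1\}$, and let $(\Delta+1)y=F_1+F_2$. Then, uniformly for large $\tau$ and small $\delta$,
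\[
\|e^\varphi y\|_{\ell^2W^{1/4,4}}\le C\big\||x|^{1/2}e^\varphi F_1\big\|_{L^2}+C\|e^\varphi F_2\|_{\ell^2W^{-1/4,4/3}}.
\]
\end{thm}

This is the case $n=3$, $V=1$, $\tau_1=\frac12$ of their proposition. We have dropped an $L^2$ term on the left and bounded their $L^2$ weight from below by $c|x|^{-1/2}$.

With $\psi=(1+\delta\tau^{-2}e^s)^{-1}$ we have $h'=\tau e^{s/2}\psi+\frac12(1-\psi)$ and $\psi'=-\psi(1-\psi)$. Hence $\frac12\le h'\le\tau e^{s/2}$ and $|h''|+|h'''|\le Ch'$ for $s\ge0$. On $|x|\ge1$ this gives
\begin{equation}\label{wt}
\mu\le2\tau,\qquad|\nab^2\varphi|+|\nab\mu|+|\nab^2\mu|\le C\mu/|x|,\qquad e^\varphi\le C_{\tau,\delta}|x|^{1/2}.
\end{equation}
Moreover $\varphi\to2\tau(|x|^{1/2}-1)$ as $\delta\to0$.

Put $P_\pm=e^{\pm\varphi}(\Delta+1)e^{\mp\varphi}$. These operators are transposes of each other. By \eqref{wt} there is an absolute constant $R_0\ge8$ such that
\[
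P_\pm1=1+|\nab\varphi|^2\mp\Delta\varphi\approx\mu^2\qquad\text{for }|x|\ge R_0-1.
\]
Since $\mu$ varies slowly, we can choose balls $\BB_k$ with centers $|x_k|\ge R_0$ and radii $\mu_k^{-1}:=\mu(x_k)^{-1}$, with bounded overlap, whose concentric halves cover $\{|x|\ge R_0\}$. On each $\BB_k$ both $\mu$ and $e^\varphi$ vary by a bounded factor. All constants here are independent of $\tau$ and $\delta$.

\begin{lem}[Rescaled Carleman inequality]\label{carl}
In Theorem \ref{KT}, suppose that $y$ is supported in $\{|x|\ge R_0\}$ and $F_2\in L^{4/3}$. Then
\[
\|\mu^{1/4}e^\varphi y\|_{L^4}\le C\big\||x|^{1/2}e^\varphi F_1\big\|_{L^2}+C\|\mu^{-1/4}e^\varphi F_2\|_{L^{4/3}}.
\]
\end{lem}
\begin{proof}
Call the right side $CD$, and put $g_i=e^\varphi F_i$. We may assume that $g_1$ and $g_2$ vanish outside the support of $y$. For a function $\phi$, let $\bar\phi_k$ be its mean on $\BB_k$, and set
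\[
[\phi]_k^4=\iint_{\BB_k\times\BB_k}\frac{|\phi(x)-\phi(x')|^4}{|x-x'|^4}\,dx\,dx'.
\]
Jensen's inequality and the embedding of $W^{1/4,4}$ in the Slobodeckij space \cite[Ch.~V]{St} give
\begin{equation}\label{poin}
\mu_k^{1/4}\|\phi-\bar\phi_k\|_{L^4(\BB_k)}\le C[\phi]_k,\qquad\sum_k[\phi]_k^4\le C\|\phi\|_{W^{1/4,4}}^4.
\end{equation}
Let $\psi_k\ge0$ be a fixed bump function rescaled to $\BB_k$. Then
\begin{equation}\label{bump}
|P_\pm\psi_k|\le C\mu_k^2,\qquad\int P_\pm\psi_k=\int\psi_kP_\mp1\approx\mu_k^{-1}.
\end{equation}

\textbf{Step 1: Removing the means of the source.} Split $g_2$ into finitely many disjointly supported pieces $g_{2,k}$, with $g_{2,k}$ supported in $\BB_k$. Put $\gamma_k=\mu_k^{-1/4}\|g_{2,k}\|_{L^{4/3}}$, so that $\|\gamma\|_{\ell^{4/3}}\le CD$. Choose $c_k$ so that $e_k=g_{2,k}-c_kP_+\psi_k$ has mean zero. By \eqref{bump},
\[
|c_k|\le C\mu_k^{1/2}\gamma_k,\qquad\|e_k\|_{L^{4/3}}\le C\mu_k^{1/4}\gamma_k,\qquad\|\mu^{1/4}c_k\psi_k\|_{L^4}\le C\gamma_k.
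\]
It therefore suffices to estimate $\tilde y=e^\varphi y-\sum c_k\psi_k$. This function satisfies $P_+\tilde y=g_1+e$, where $e=\sum e_k$.

For any set $I$ of indices, \eqref{poin} gives
\[
\Big|\int\phi\sum_Ie_k\Big|\le C\sum_I\gamma_k[\phi]_k\le C\|\gamma\|_{\ell^{4/3}(I)}\|\phi\|_{W^{1/4,4}}.
\]
Each ball meets boundedly many annuli, so $\|e\|_{\ell^2W^{-1/4,4/3}}\le CD$. Each ball is also contained in some annulus. Theorem \ref{KT} and \eqref{poin} thus yield $\sum_k[\tilde y]_k^4\le CD^4$.

\textbf{Step 2: Recovering the means of the solution.} Let $m_k$ be the mean of $\tilde y$ on $\BB_k$. Testing the equation with $\psi_k$ gives
\[
m_k\int P_-\psi_k=\int\psi_k(g_1+e)-\int(\tilde y-m_k)P_-\psi_k.
\]
By \eqref{poin}, \eqref{bump} and H\"older's inequality,
\[
\mu_k^{1/4}\|\tilde y\|_{L^4(\BB_k)}\le C[\tilde y]_k+C\mu_k^{-1/2}|m_k|\le C\big([\tilde y]_k+\|g_1\|_{L^2(\BB_k)}+\|\mu^{-1/4}e\|_{L^{4/3}(\BB_k)}\big).
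\]
The $\ell^4$ norm of the right side is at most $CD$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spec}]
\textbf{Step 1: Reduction to a Robin problem.} Put $\bar r=r(0)$ and $\bar a=a(1,0)$. After a dilation we may assume $\lambda^2\bar a\bar r=1$. The coefficient $r_*$ is Lipschitz, so $f\in H^2$. The function $z=r_*^{-1/2}f\in H^2$ satisfies
\[
(\Delta+1)z=Wz\ \text{ in }\Om,\qquad\p_3z=\beta z\ \text{ on }\Sigma,
\]
where
\[
W=r_*^{1/2}\Delta r_*^{-1/2}-\lambda^2(a_*r_*-\bar a\bar r)\in L^2,\qquad\beta=\p_3\log r_*^{-1/2}\in H^2.
\]
The even extension of $f$ satisfies $|\Delta f|\le C(|f|+|\nab f|)$ in $\R^3$. Interior elliptic estimates therefore give, for the even extension of $z$,
\begin{equation}\label{grad}
\|\nab z\|_{L^4(\frac12\BB_k)}\le C\mu_k\|z\|_{L^4(\BB_k)}.
\end{equation}

\textbf{Step 2: A boundary layer corrector.} Let $\chi$ be a smooth cutoff with $0\le\chi\le1$, $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Put $\theta=\beta x_3\chi(\mu x_3)$, or $\theta=0$ if $\Om=\R^3$. Then $\p_3((1-\theta)z)=0$ on $\Sigma$, and $|\theta|\le|\beta|\le\frac12$ for large $|x|$. By \eqref{wt},
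\[
|(\Delta+1)((1-\theta)z)|\le CG\,(|z|+\mu^{-1}|\nab z|),\qquad G=|W|+|\nab\beta|+|\nab^2\beta|+\mu|\beta|\mathbf 1_{\{0<x_3<1/\mu\}}.
\]
For fixed $x'=(x_1,x_2)$, the integral of $\mu$ across the layer $\{0<x_3<1/\mu\}$ is bounded. Hence
\[
\int_{|x|>R}\mu\beta^2\mathbf 1_{\{0<x_3<1/\mu\}}\le C\int_{|x'|>R-1}\sup_{0<x_3<1}\beta^2\,dx'\le C\|\beta\|^2_{H^1(\Om\cap\{|x|>R-1\})}.
\]
It follows that
\begin{equation}\label{Gsmall}
\varsigma(R):=\sup_{\tau,\delta}\|\mu^{-1/2}G\|_{L^2(\Om\cap\{|x|>R\})}\to0\qquad\text{as }R\to\infty.
\end{equation}

\textbf{Step 3: Absorption.} For large $R$ and $N\gg R$, let $\eta=(1-\chi((|x|-R)_+))\chi(|x|/N)$. Since $\eta$ is radial, $y=\eta(1-\theta)z$ satisfies the Neumann condition. Its even extension is therefore in $H^2(\R^3)$. Apply Lemma \ref{carl} with the even extensions of
\[
F_1=[\Delta,\eta]((1-\theta)z),\qquad F_2=\eta(\Delta+1)((1-\theta)z).
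\]
Put $I=\|\mu^{1/4}e^\varphi\eta z\|_{L^4}$, which is finite, and $\varphi_R=h(\log(R+3))$. Below, $o(1)$ refers to $N\to\infty$ with $R,\tau,\delta$ fixed.

By \eqref{wt}, the part of $F_1$ at $|x|\approx N$ contributes at most $C_{\tau,\delta}\|z\|_{H^1(|x|>N/2)}$. Hence
\[
\big\||x|^{1/2}e^\varphi F_1\big\|_{L^2}\le C_Re^{\varphi_R}+o(1).
\]
The oscillation of $\eta$ on $\BB_k$ is $O(1/N)$ unless $\BB_k$ meets $\{R\le|x|\le R+1\}$. Summing \eqref{grad} therefore gives
\[
\|\mu^{-3/4}e^\varphi\eta\nab z\|_{L^4}\le CI+C_R\tau e^{\varphi_R}+C_{\tau,\delta}N^{-1/2}\|z\|_{L^4}.
\]
H\"older's inequality with $\frac34=\frac12+\frac14$ now shows that
\[
I\le C\varsigma(R)I+C_R\tau e^{\varphi_R}+o(1),
\]
where $C$ is independent of $R,\tau,\delta,N$. By \eqref{Gsmall} we can fix $R$ with $C\varsigma(R)\le\frac12$. Letting $N\to\infty$ and then $\delta\to0$, we obtain
\[
\big\|e^{2\tau(\sqrt{|x|}-\sqrt{R+3})}z\big\|_{L^4(|x|>R+1)}\le C_R\tau.
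\]
As $\tau\to\infty$, this forces $z=0$ for $|x|>R+3$. Classical unique continuation for $|\Delta f|\le C(|f|+|\nab f|)$, as in \cite[Section 17.2]{Ho}, gives $f=0$.
\end{proof}

\subsection{The strong convergence of pressure and divergence}

In the rest of this section we consider solutions on intervals $[0,t_\eps]\subset[0,T]$ that satisfy \eqref{data} and
\begin{equation}\label{K}
\sup_{[0,t_\eps]}\|(q,u,B,S)\|_3\le K.
\end{equation}
Constants may depend on $K$ and $T$, and $\eps$ is small enough for \eqref{small} to hold. We say that a family $f$ {\it vanishes} if $\int_0^{t_\eps}\|f\|_{L^4(\Om)}^4dt\to0$ as $\eps\to0$. The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\|f\|_{W^{s,4}}\le C\|f\|_{L^4}^\vartheta\|f\|_{s+1}^{1-\vartheta},\qquad\vartheta=\vartheta(s)>0.
\end{equation}
So a vanishing family that is bounded in $H^{s+1}$ tends to zero in $L^\nu_tW^{s,4}$ for all $\nu<\infty$.

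\begin{prop}\label{disp}
The pressure $q$ vanishes.
\end{prop}
\begin{proof}
By interpolation, $S_0\to S_0^0$ uniformly. The entropy is transported at bounded speed, so
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{\eps\to0}\sup_{t\le t_\eps,\,|x|\ge R}|S|=0.
\end{equation}
Extend $S$ constantly in time beyond $t_\eps$. It is uniformly Lipschitz in $(t,x)$. It suffices to argue along subsequences. We may thus assume that $t_\eps\to t_\infty$, and that $S\to S^\infty$ uniformly on $[0,T]\times\Om$ with $S^\infty(t)\in H^3$.

For $S_*\in H^3$ define
\[
L_*(q,u)=(a_*^{-1}\nab\cdot u,\ r_*^{-1}\nab q).
\]
This operator is skew-adjoint on $L^2(a_*dx)\times L^2(r_*dx)$, with domain $\{q\in H^1,\ \nab\cdot u\in L^2,\ u_3|_\Sigma=0\}$. By \eqref{MHD}, the pair $Z=(q,u)$ satisfies
\begin{equation}\label{frozen}
\eps\p_tZ+L_*Z=F,\qquad|F|\le C(\eps+|S-S_*|)\,|\nab(q,u,B)|.
\end{equation}

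\textbf{Step 1: Bounded sets.} Fix $\phi\in L^2(\Om)$. Put $g_\eps(t)=\io q\phi$ for $t\le t_\eps$, and $g_\eps=0$ afterwards. Fix $t<t_\infty$ and $\ell>0$, and take $S_*=S^\infty(t)$. Let $\Phi=(a_*^{-1}\phi,0)$ and $\Phi_s=e^{sL_*}\Phi$. Duhamel's formula and \eqref{frozen} give, uniformly for $0\le s\le\ell$,
\[
g_\eps(t+\eps s)=\langle Z(t),\Phi_s\rangle+o(1).
\]
By Proposition \ref{spec}, $L_*$ has no nonzero eigenvalue. Its kernel is $\{0\}\times\HH$, which is orthogonal to $\Phi$. Hence the spectral measure of $\Phi$ has no atoms. By Wiener's theorem, the Ces\`aro means of $|\langle\Phi_s,\Phi\rangle|^2$ tend to zero.

The operator $\Gamma_\ell=\frac1\ell\int_0^\ell\langle\cdot,\Phi_s\rangle\Phi_s\,ds$ therefore satisfies
\[
\|\Gamma_\ell\|_{\rm HS}^2=\frac1{\ell^2}\int_0^\ell\!\!\int_0^\ell|\langle\Phi_{s-s'},\Phi\rangle|^2ds\,ds'\to0\qquad\text{as }\ell\to\infty.
\]
Since $Z(t)$ is bounded in $L^2$,
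\[
H_\ell(t):=\limsup_{\eps\to0}\frac1\ell\int_0^\ell|g_\eps(t+\eps s)|^2ds\le C\|\Gamma_\ell\|\to0\qquad\text{as }\ell\to\infty.
\]
The functions $H_\ell$ are uniformly bounded and are zero for $t>t_\infty$. Fubini's theorem and Fatou's lemma give
\[
\limsup_{\eps\to0}\int_0^T|g_\eps|^2dt\le\int_0^TH_\ell\,dt.
\]
By dominated convergence, $g_\eps\to0$ in $L^2(0,T)$.

The restriction map $H^1(\Om)\to L^4(\Om\cap\{|x|<R\})$ is compact. So for each $\eta>0$ there are finitely many $\phi_i\in L^2$ with
\[
\|q\|_{L^4(|x|<R)}\le\eta\|q\|_1+\sum_i\Big|\io q\phi_i\Big|.
\]
Hence $q\mathbf 1_{\{|x|<R\}}$ vanishes for every $R$.

\textbf{Step 2: The region near infinity.} Take $S_*=0$ in \eqref{frozen}. Let $\chi_R$ be a smooth cutoff that equals $0$ for $|x|\le R$ and $1$ for $|x|\ge2R$. Reflect $\chi_RZ$ across $\Sigma$, oddly in $u_3$ and evenly in the other components. The result solves the constant-coefficient acoustic system in $\R^3$. Its source is bounded in $L^2$ by $Cd$, where
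\[
d=\eps+R^{-1}+\sup_{t\le t_\eps,\,|x|\ge R}|S|.
\]
Let $\Pi_\lambda$ be a smooth cutoff to frequencies $|\xi|\lesssim\lambda$. We use the Strichartz inequality \cite{Str}
\[
\|e^{\pm is|D|}f\|_{L^4(\R^{1+3})}\le C\|f\|_{\dot H^{1/2}}
\]
in the variable $s=t/\eps$. On an interval $I\subset[0,t_\eps]$ of length at most $\eps/d$, the source is bounded in $L^1_sL^2_x$. Hence $\int_I\|\Pi_\lambda(\chi_Rq)\|_{L^4}^4dt\le C\eps\lambda^2$.

At most $1+Td/\eps$ such intervals cover $[0,t_\eps]$. Also $\|(1-\Pi_\lambda)(\chi_Rq)\|_{L^4}\le C\lambda^{-1/4}\|q\|_1$. Taking $\lambda=d^{-1/3}$, we find
\[
\int_0^{t_\eps}\|\chi_Rq\|_{L^4}^4dt\le C(\lambda^2d+\lambda^{-1})\le Cd^{1/3}.
\]
Let $\eps\to0$ and then $R\to\infty$. By \eqref{tight} and Step 1, $q$ vanishes.
\end{proof}

\begin{lem}\label{time}
Suppose that $f$ vanishes, and that $\|f\|_1+\|\TT f\|_1+\|\TT^2f\|_0$ is uniformly bounded. Then $\TT f$ vanishes.
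\end{lem}
\begin{proof}
For scalar $f$ we have $|\TT f|^3=\TT(f|\TT f|\TT f)-2f|\TT f|\TT^2f$. By \eqref{ibp} and H\"older's inequality,
\[
\int_0^{t_\eps}\|\TT f\|_{L^3}^3dt\le C\eps+C\int_0^{t_\eps}\|f\|_{L^4}dt\to0.
\]
Now interpolate with the bound for $\TT f$ in $L^6$.
\end{proof}

\begin{cor}\label{acoustic}
The families $\TT q$, $\nab\cdot u$ and $w:=u-\PP_Su$ vanish.
\end{cor}
\begin{proof}
By \eqref{id1} and \eqref{K}, Lemma \ref{time} applies to $q$. This treats $\TT q$ and $\nab\cdot u=-a\TT q$.

Let $u^\perp$ be the component of $u$ in $\HH^\perp$. After reflection, $u^\perp=\nab\Delta^{-1}\nab\cdot u$. Splitting at frequency $\lambda$ gives
\[
\|u^\perp\|_{L^4}\le C\lambda^{3/4}\|u\|_0+C\lambda^{-1}\|\nab\cdot u\|_{L^4}.
\]
Letting $\eps\to0$ and then $\lambda\to0$ shows that $u^\perp$ vanishes.

Now $w=u^\perp-z$, where $z=\PP_Su^\perp\in\HH$. Since $\io u^\perp\cdot z=0$,
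\[
\io r|z|^2=\io(r-r(0))\,u^\perp\cdot z\le C\|S\|_{L^4}\|u^\perp\|_{L^4}\|z\|_0.
\]
Thus $\|z\|_0\le C\|u^\perp\|_{L^4}$. By Lemma \ref{proj}, $z$ is bounded in $H^1$. Hence $z$ vanishes, and so does $w$.
\end{proof}

\subsection{The strong convergence to the limit system}

Let $v=\PP_Su$. Then $rw=\nab\phi\in\HH^\perp$ for some $\phi$. For fixed $\eps$ the field $v$ is Lipschitz in time with values in $L^2$, by Lemma \ref{proj}. We have
\[
D_t(ru)=rD_tv+\p_t\nab\phi+\nab(u\cdot\nab\phi)-rw_l\nab u_l.
\]
Hence \eqref{mom} shows that $(v,B,S)$ solves the three equations of \eqref{IMHD} with the right sides
\begin{equation}\label{err}
\begin{aligned}
f_1&=\eps\kappa B\cdot\nab B-\kappa\nab Q+rw_l\nab u_l-rw\cdot\nab v,\\
f_2&=B\cdot\nab w-w\cdot\nab B-B\,\nab\cdot u,\qquad f_3=-w\cdot\nab S.
\end{aligned}
\end{equation}
The vector $f=(f_1,f_2,f_3)$ is bounded in $H^2$. By Proposition \ref{disp}, Corollary \ref{acoustic} and \eqref{GN},
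\begin{equation}\label{err0}
\int_0^{t_\eps}\|f\|_0\,dt\le C\int_0^{t_\eps}\big(\|q\|_{L^4}+\|w\|_{W^{1,4}}\big)dt\to0.
\end{equation}

\begin{lem}\label{stab}
Let $V=(v,B,S)$ and $\tilde V=(\tilde v,\tilde B,\tilde S)$ solve \eqref{IMHD} with right sides $f$ and $\tilde f$ on $[0,t_1]\subset[0,T]$. Assume that $V,\tilde V$ are bounded in $H^3$ and that $f,\tilde f$ are bounded in $H^2$. Then, with $C$ depending only on these bounds and $T$,
\[
\sup_{[0,t_1]}\|V-\tilde V\|_0\le C\|V(0)-\tilde V(0)\|_0+C\int_0^{t_1}\|f-\tilde f\|_0\,dt.
\]
\end{lem}
\begin{proof}
By Lemma \ref{proj}, $\p_tv=\PP_S\big(r^{-1}(B\cdot\nab B+f_1)-v\cdot\nab v\big)$ is bounded in $H^2\subset L^\infty$, and so is $\p_t\tilde v$. Write $(v',B',S')=V-\tilde V$. Up to errors bounded in $L^2$ by $C(\|V-\tilde V\|_0+\|f-\tilde f\|_0)$,
\[
r(\p_t+v\cdot\nab)v'-B\cdot\nab B'+\nab\Pi'=0,\qquad(\p_t+v\cdot\nab)B'-B\cdot\nab v'=0,\qquad(\p_t+v\cdot\nab)S'=0.
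\]
Multiply by $(v',B',S')$ and integrate. The pressure and magnetic terms drop out, and $(\p_t+v\cdot\nab)r$ is bounded. Gr\"onwall's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $t_\eps=T$. By Lemma \ref{proj}, $(v,B,S)$ is bounded in $H^m$, and its initial value converges in $L^2$ to $(\PP_{S_0^0}u_0^0,B_0^0,S_0^0)$. Apply Lemma \ref{stab} to two values of $\eps$ and use \eqref{err0}. This shows that $(v,B,S)$ is a Cauchy family in $C([0,T];L^2)$. Interpolation gives \eqref{conv1}.

The time derivatives of $(v,B,S)$ are bounded in $H^2$, and $\HH^\perp$ is closed. Hence the limit solves \eqref{IMHD} and lies in $L^\infty(0,T;H^m)$. It is unique by Lemma \ref{stab}. The convergence \eqref{conv2} follows from Proposition \ref{disp}, Corollary \ref{acoustic} and \eqref{GN}. The remaining convergences follow by Sobolev embedding and interpolation.

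It remains to check continuity in $H^m$. Lemma \ref{proj} gives $\p_tu^0\in L^\infty H^{m-1}$. Take the curl of \eqref{IMHD} and differentiate. The derivatives of order $m-1$ of $(\nab\times u^0,\nab\times B^0)$, and those of order $m$ of $S^0$, then solve symmetric hyperbolic systems with Lipschitz coefficients, zero boundary matrix and sources in $L^\infty L^2$. By Friedrichs' lemma they are continuous in $L^2$. Now \eqref{hodge} completes the proof.
\end{proof}

\section{Extension to the lifespan of the limit system}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm1}]
Corollary \ref{cont}(b) and Theorem \ref{thm2} show that $T^*>0$. If (ii) holds, then Corollary \ref{cont}(b) extends the uniform bound to a fixed time beyond $T$. Theorem \ref{thm2} then gives $T<T^*$. The assertion about $N_m$ follows from Corollary \ref{cont}(a). It remains to prove that (i) implies (ii).

\textbf{Step 1: The bootstrap.} Let $T<T^*$ and $L=\sup_{[0,T]}\|(u^0,B^0,S^0)\|_4$. Let $K>M$ be a constant to be chosen, and set
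\[
t_\eps=\sup\{t<\min(T,T_\eps):N_4\le K\text{ on }[0,t]\}.
\]
For small $\eps$, Corollary \ref{cont}(a) gives $t_\eps<T_\eps$. So either $t_\eps=T$ or $N_4(t_\eps)=K$. The results of Section \ref{s4} apply on $[0,t_\eps]$. From now on, constants are independent of $K$ unless stated otherwise, although the rate at which a quantity tends to zero may depend on $K$.

\textbf{Step 2: The coefficient $\Lambda$.} Compare $(v,B,S)$ with $(u^0,B^0,S^0)$ by Lemma \ref{stab} and \eqref{err0}, and interpolate with the $H^4$ bounds. We obtain
\[
\sup_{[0,t_\eps]}\|(v,B,S)-(u^0,B^0,S^0)\|_{H^3\cap W^{3,4}}\to0.
\]
The families $q$, $w$ and $\TT q$ vanish. So do $\TT u=\rho^{-1}(\eps J\times B-\nab q)$, by \eqref{GN}, and $\TT B=\eps D_tB$. The bound on $N_4$ controls $\TT^kU$ in $H^1$ for $k\le6$, and $\TT^7U$ in $L^2$. Repeated use of Lemma \ref{time} shows that $\TT^k(q,u,B)$ vanishes for $1\le k\le6$. Also $\TT S=\TT\sigma=0$. Hence, by \eqref{GN} and \eqref{Lam} with $m=4$,
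\[
\Lambda\le C\big(L+\|\sigma\|_{W^{3,4}}\big)+d_\eps(t),\qquad\|u\|_{W^{3,4}}\le CL+d_\eps(t),\qquad\int_0^{t_\eps}d_\eps\,dt\to0.
\]
Since $D_t\sigma=0$ and $W^{1,4}\subset L^\infty$, formula \eqref{c0} gives, for small $\eps$,
\[
\|\sigma(t)\|_{W^{3,4}}\le CM\exp\Big(C\int_0^t\|u\|_{W^{3,4}}\Big)\le CMe^{C(LT+1)}.
\]
Thus there is a constant $\Lambda_0=\Lambda_0(M,L,T)$ such that the set $\{t\le t_\eps:\Lambda(t)>\Lambda_0\}$ has measure tending to zero. On that set we still have $\Lambda\le CK$.

\textbf{Step 3: Conclusion.} Let $C(\cdot)$ be the function in the last inequality of Proposition \ref{energy}. By Step 2,
\[
\limsup_{\eps\to0}\int_0^{t_\eps}C(\Lambda(t))\,dt\le T\,C(\Lambda_0).
\]
Gr\"onwall's inequality gives $\EE^2\le\EE(0)^2e^{TC(\Lambda_0)+1}$ on $[0,t_\eps]$ for small $\eps$. Recall that $\EE(0)\le C(M)$ and $N_4\le C(\EE)$. Hence $N_4\le K_0$ on $[0,t_\eps]$, where $K_0=K_0(M,L,T)$ does not depend on $K$. Choose $K=K_0+M+1$. Then $N_4(t_\eps)<K$, and so $t_\eps=T<T_\eps$. This proves (ii).
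\end{proof}

\appendix
\section{Preliminary lemmas and local theory}

We use the standard div-curl estimate: if $Y\in L^2(\Om)$ has zero normal trace and $s\ge0$ is an integer, then
\begin{equation}\label{hodge}
\|Y\|_{s+1}\le C\big(\|Y\|_0+\|\nab\cdot Y\|_s+\|\nab\times Y\|_s\big).
\end{equation}

\begin{lem}\label{proj}
Let $m\ge3$ and $S\in H^m$. Then $\PP_S$ is bounded on $H^s$ for integers $0\le s\le m$, with norm at most $C(\|S\|_m)$. As an operator on $L^2$, it is a locally Lipschitz function of $S\in L^\infty$.
\end{lem}
\begin{proof}
The field $v=\PP_Su\in\HH$ is defined by $\io rv\cdot z=\io ru\cdot z$ for all $z\in\HH$. This gives the statements in $L^2$. It also gives $\nab\times v=\nab\times u+\nab\log r\times(u-v)$. Since $\nab\log r$ is a multiplier on $H^s$ for $s\le m-1$, the claim follows from \eqref{hodge} by induction.
\end{proof}

The next lemma follows the scheme of \cite{Ch,YM,Se95}. We prove it because we need a time of existence common to all Sobolev norms.

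\begin{lem}\label{local}
Fix $\eps$. Smooth compatible data generate a unique solution of \eqref{MHD} in $C^\infty([0,t_0];H^\infty)$. The time $t_0>0$ depends only on $\eps$, a lower bound for $1+\eps q_0$, and an upper bound for the $H^{24}$ norm of the data.
\end{lem}
\begin{proof}
For $\Om=\R^3$ this is classical, so let $\Om=\R^3_+$. In the unknown $V=(Q,u,B,S)$ the system takes the symmetric hyperbolic form
\begin{gather*}
a(D_tQ-\eps B\cdot D_tB)+\eps^{-1}\nab\cdot u=0,\qquad\rho D_tu+\eps^{-1}\nab Q-B\cdot\nab B=0,\\
D_tB-\eps aB(D_tQ-\eps B\cdot D_tB)-B\cdot\nab u=0,\qquad D_tS=0.
\end{gather*}
Freeze the coefficients at a smooth state $\hat V$ with $\hat u_3=\hat B_3=0$ on $\Sigma$. This gives
\begin{equation}\label{L}
A_0\p_tV+A_1\p_1V+A_2\p_2V+(A_3+\eps^{-1}E)\p_3V=0,\qquad u_3|_\Sigma=0.
\end{equation}
Here $A_3=0$ on $\Sigma$. The constant matrix $E$ exchanges the two components of $V^I=(Q,u_3)$ and annihilates the remaining components $V^{II}$.

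The boundary matrix has constant rank, and the boundary condition is maximally nonnegative. For such linear problems with smooth coefficients, $H^\infty$ data that are compatible to all orders give a unique solution in $C^\infty_tH^\infty$ \cite{Ra,Gu,Se96}. On $\Sigma$, the equation for $B_3$ in \eqref{L} is a homogeneous transport equation. So the condition $B_3|_\Sigma=0$ is preserved.

\textbf{Step 1: The estimate.} Let $\omega=x_3/(1+x_3)$ and $\mathcal Z=(\p_t,\p_1,\p_2,\omega\p_3)$. Give $\mathcal Z^\alpha\p_3^k$ the order $|\alpha|+2k$. Let $|V|_n$ be the sum of the $L^2$ norms of all derivatives of order at most $n$. We claim that for $n\ge12$,
\begin{equation}\label{tame}
|V(t)|_n^2\le C_n\Big(1+|V(0)|_n^2+\int_0^t\big(|V|_n^2+|\hat V|_n^2\big)\Big),
\end{equation}
where $C_n$ depends on $\eps$, $\inf\hat p$ and $\sup_t(|V|_{n-1}+|\hat V|_{n-1})$.

Two observations control all products. First, derivatives of order at most $n-5$ are bounded in $L^\infty$ by $C_n$. In a product of total order at most $n+2$, this applies to all factors but one. Second, $|A_3|+|\mathcal ZA_3|\le C_n\omega$, and multiplication by $\omega$ lowers the order of a derivative containing $\p_3$ by one. Solving \eqref{L} for $\p_3V^I$, we therefore get
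\begin{equation}\label{nonchar}
|\p_3V^I|_{n-1}\le C_n(|V|_n+|\hat V|_n),\qquad|\p_3V^I|_{n-2}\le C_n.
\end{equation}

Apply $\mathcal Z^\alpha$ with $|\alpha|\le n$ to \eqref{L}. Commutator terms with a factor of order $n+1$ are of two kinds. Either they carry $A_3$ or $\mathcal ZA_3$, or they come from $E[\mathcal Z^\alpha,\p_3]$ and are covered by \eqref{nonchar}. The boundary term is a multiple of $\int_\Sigma\mathcal Z^\alpha Q\,\mathcal Z^\alpha u_3=0$. The energy inequality thus bounds $\|\mathcal Z^\alpha V\|_0^2$ by the right side of \eqref{tame}.

For $k\ge1$ and $|\alpha|+2k\le n$, apply $\mathcal Z^\alpha\p_3^k$ only to the rows of \eqref{L} that correspond to $V^{II}$. These rows form a symmetric system for $V^{II}$ with zero boundary matrix. The leading source terms $\mathcal Z^\alpha\p_3^k\mathcal ZV^I$ and $A_3\mathcal Z^\alpha\p_3^{k+1}V^I$ are bounded by $|\p_3V^I|_{n-1}$, and the commutators are treated as before. This bounds $\mathcal Z^\alpha\p_3^kV^{II}$. The second inequality in \eqref{nonchar} bounds $\mathcal Z^\alpha\p_3^kV^I$. Hence \eqref{tame} holds.

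\textbf{Step 2: The iteration.} Let $V_k$ be the time derivatives at $t=0$ computed from the equations. Their components $u_3$ and $B_3$ vanish on $\Sigma$, by compatibility and the induction equation. Let $V^{(0)}$ be $\sum_{k\le12}t^kV_k/k!$ plus a Borel sum of the remaining terms, chosen with norm at most one in $C^{12}([0,1];H^{12})$. Define $V^{(i+1)}$ by solving \eqref{L} with $\hat V=V^{(i)}$. All iterates have the same time derivatives at $t=0$, so each linear problem is compatible.

Use \eqref{tame} with $n=12$, together with $|V(t)|_{11}\le|V(0)|_{11}+\int_0^t|V|_{12}$. A continuity argument bounds $|V^{(i)}|_{12}$, and keeps the pressure positive, uniformly in $i$ on an interval $[0,t_0]$ of the stated kind. Induction on $n$ in \eqref{tame} then bounds every $|V^{(i)}|_n$ on the same interval.

After decreasing $t_0$ in terms of the bound for $n=12$, the $L^2$ estimate for differences shows that the iteration contracts. It also gives uniqueness. By interpolation the iterates converge in $C^\infty_tH^\infty$. Finally, $\p_t(\nab\cdot B)+\nab\cdot(u\,\nab\cdot B)=0$, so $\nab\cdot B=0$.
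\end{proof}

\end{document}
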